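\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Learning $k$-Modal Distributions via Random Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution over $\{1,\dots,n\}$ is $k$-modal if its mass function changes direction at most $k$ times. Daskalakis, Diakonikolas and Servedio showed that such a distribution can be learned to total variation distance $\eps$ in time $\poly(k,\log n,1/\eps)$ from $O(k\log(n/k)/\eps^3)+\tilde O(k^2/\eps^3)$ samples. Later work obtained $O(k\log(n)/\eps^3)$ samples from a general algorithm for agnostically learning histograms.

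We give a short elementary proof of the theorem, without the term quadratic in $k$. The algorithm cuts the domain at a coarse grid and at the points of one sample, and outputs the histogram of a second sample on the resulting bins. The analysis is a first-moment calculation, based on the fact that a $k$-modal mass function crosses each horizontal line at most $k+1$ times. The only outside results used are the inequalities of Markov and Hoeffding.
\end{abstract}

\section{Introduction}

This paper concerns the problem of learning an unknown $k$-modal distribution $p$ over $[n]=\{1,\dots,n\}$, that is, one with at most $k$ interior peaks and valleys (Section~\ref{ssec:defs} has the definition). The learner sees independent samples from $p$ and must describe a distribution within total variation distance $\eps$ of $p$. It is not told where the peaks and valleys are, and its running time should be polynomial in $\log n$.

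Efficient algorithms with essentially optimal sample complexity are known for this problem. We show that a histogram with randomly placed bins is one such algorithm, and that this has a very short proof.

\subsection{Background and relation to previous work}

Birg\'e gave efficient algorithms that use $O(\log(n)/\eps^3)$ samples for monotone and unimodal distributions \cite{Bir87b,Bir97}, along with a matching lower bound \cite{Bir87a}. Daskalakis, Diakonikolas and Servedio \cite{DDS14} treated general $k$. Their main theorem states that
\begin{equation}\label{eq:dds}
\left(\frac{k\log(n/k)}{\eps^3}+\frac{k^2}{\eps^3}\log\frac k\eps\,\log\log\frac k\eps\right)\cdot\tilde O(\log(1/\delta))
\end{equation}
samples and $\poly(k,\log n,1/\eps,\log(1/\delta))$ bit operations suffice to succeed with probability $1-\delta$. They also observe that the first term is necessary unless $\eps$ is very small. Their proof constructs a monotonicity tester for $k$-modal distributions, uses it to split the domain into nearly monotone pieces, runs a robust form of Birg\'e's algorithm on each piece, and raises the confidence by a tournament among hypotheses.

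A second line of work first shows that $p$ is close to some histogram with $O(k\log(n)/\eps)$ bins, and then applies a general learner for distributions close to such histograms. In this way Chan, Diakonikolas, Servedio and Sun obtained $O(k\log(n)/\eps^4)$ samples \cite{CDSS13} and then $\tilde O(k\log(n)/\eps^3)$ samples \cite{CDSS14a,CDSS14b}. Acharya, Diakonikolas, Li and Schmidt \cite{ADLS17} reached $O(k\log(n)/\eps^3)$ samples in nearly linear time, by repeatedly merging adjacent intervals; see \cite{HJOR20} for a related merging algorithm. The route through \cite{ADLS17} is the simplest earlier proof of (\ref{eq:dds}) that we know.

The earlier algorithm closest to ours is due to Fischer, Lachish and Vasudev \cite{FLV17}. Their \emph{pulled partition} makes each sample point a bin and each gap between sample points a bin. We use the same partition with a grid added. The idea of cutting at sample points is much older and goes back at least to Tukey \cite{Tuk47}. The analyses in \cite{CDSS13,FLV17} compare the partition with an ideal one, and give up the whole mass of each bin that straddles an ideal breakpoint. This costs a factor of at least $1/\eps$ in the number of bins, so it does not yield (\ref{eq:dds}). The partition constructed for $k$-modal distributions in \cite{DDSVV13}, which has $O(k\log(n)/\eps^2)$ bins, is too large by the same factor.

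\subsection{Our Results}

We prove the following form of the main theorem of \cite{DDS14}. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $k\ge0$ be integers and let $\eps,\delta\in(0,1)$. There is an algorithm that, given these parameters and
\[
M=O\left(\frac{k+1}{\eps^3}\cdot\log\Big(2+\frac{\eps n}{k+1}\Big)\cdot\log\frac2\delta\right)
\]
independent samples from any $k$-modal distribution $p$ over $[n]$, performs $\tilde O(M\log 2n)$ bit operations and outputs a succinct description of a distribution $h$ such that $\dtv(p,h)\le\eps$ with probability at least $1-\delta$.
\end{theorem}

For $1\le k\le n$ we have $(k+1)\log(2+\eps n/(k+1))\le 2k\log(n/k)+4k$. Thus Theorem~\ref{thm:main} gives (\ref{eq:dds}) with the second term reduced to $k/\eps^3$, and its running time is $\poly(k,\log n,1/\eps,\log(1/\delta))$. In view of \cite{ADLS17}, the contribution is the proof rather than the bound.

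\subsection{Our Approach}

The masses of $\ell$ given bins can be learned to total error $\eps$ from $O(\ell/\eps^2)$ samples. So it is enough to find about $k\log(n/k)/\eps$ bins such that averaging $p$ within each bin moves only $O(\eps)$ mass.

Cut the domain at $r$ sample points, and slice the graph of $p$ horizontally. A point $x$ contributes error at height $t$ only if $p(x)>t$ and $p$ drops to $t$ or below somewhere in the bin of $x$. If the first such drop is $j$ steps from $x$, then $j$ consecutive points, each of mass more than $t$, were all missed by the sample. This has probability at most $e^{-rjt}$. There are at most $k+1$ places where $p$ crosses height $t$, so the expected error is at most
\[
(k+1)\sum_j\int_0^\infty e^{-rjt}\,dt=\frac{k+1}{r}\sum_j\frac1j .
\]
The harmonic sum supplies the logarithm in the sample complexity. The grid serves only to limit the range of $j$.

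\subsection{Discussion}

The proof through \cite{ADLS17} has three substantial parts: Birg\'e's theorem on approximating monotone distributions by histograms, the VC inequality for unions of intervals in its sharp form (with no logarithmic loss), and the analysis of the merging procedure. The proof in \cite{DDS14} uses the first two, together with a tester and hypothesis selection. None of these is used here. Our algorithm does not search for good bins, and the calculation above shows directly that random bins are good, with no ideal histogram to compare against. On the other hand, \cite{ADLS17} proves much more than we do, since its learner is agnostic and handles piecewise polynomials.

We measure the error of a partition by a quantity that can only decrease when cuts are added, so high confidence comes from drawing more cuts. The flattening technique of Diakonikolas and Kane \cite{DK16} follows a similar pattern for a different purpose. There, samples are used to split domain elements, and the quantity that is monotone and small in expectation is the squared $\ell_2$-norm.

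\section{Preliminaries}

\subsection{Notation and Problem Statement}\label{ssec:defs}

An \emph{interval} is a nonempty set $[a,b]$ of consecutive integers. For distributions $p,q$ over $[n]$ and $A\subseteq[n]$, put $p(A)=\sum_{x\in A}p(x)$ and
\[
\dtv(p,q)=\frac12\sum_x|p(x)-q(x)|=\sum_x\max\{p(x)-q(x),0\}.
\]
The \emph{empirical distribution} $\wh p$ of a sample gives each point the fraction of the sample equal to it. The notation $\tilde O(\cdot)$ suppresses factors polylogarithmic in its argument.

We follow the definition of modality in \cite{DDS14}. An interval $[a,b]\subseteq[2,n-1]$ on which $p$ is constant is a \emph{max-interval} if that constant is strictly larger than both $p(a-1)$ and $p(b+1)$, and a \emph{min-interval} if it is strictly smaller than both. The distribution $p$ is \emph{$k$-modal} if it has at most $k$ such intervals in total. To \emph{learn} $p$ is to output, from independent samples, an $h$ with $\dtv(p,h)\le\eps$ with probability at least $1-\delta$. As in \cite{DDS14}, $h$ need not be $k$-modal.

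A set $S\subseteq[n]$ of \emph{cuts} partitions $[n]$ into at most $2|S|+1$ \emph{bins}: the singletons $\{s\}$ for $s\in S$, and the maximal intervals of $[n]\setminus S$. In particular, a bin with more than one point contains no cut. The \emph{flattening} of a distribution $q$ is the distribution $q^S$ that equals $q(I)/|I|$ at each point of each bin $I$.

\subsection{Basic Tools}

Besides Markov's inequality, we use the following special case of Hoeffding's inequality.

\begin{fact}[\cite{Hoe63}]\label{fact:hoeffding}
Let $\wh p$ be the empirical distribution of $m$ independent samples from $p$. For each fixed $A\subseteq[n]$ and $\eta>0$, we have $\Pr[p(A)-\wh p(A)>\eta]\le e^{-2m\eta^2}$.
\end{fact}

For a real number $t$, a \emph{$t$-crossing} of $p$ is a pair $\{i,i+1\}\subseteq[n]$ such that exactly one of $p(i)$ and $p(i+1)$ exceeds $t$. Modality enters the proof only through the next fact.

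\begin{fact}\label{fact:cross}
For every $t$, a $k$-modal distribution $p$ has at most $k+1$ $t$-crossings.
\end{fact}

\begin{proof}
If there are $c\ge1$ crossings, they split $[n]$ into $c+1$ intervals, on which alternately $p>t$ and $p\le t$. Let $J$ be one of the $c-1$ intervals other than the first and the last. If $p>t$ on $J$, then the two points adjacent to $J$ have mass at most $t$, so a longest subinterval of $J$ on which $p$ equals $\max_J p$ is a max-interval. If $p\le t$ on $J$, then $J$ contains a min-interval in the same way. Hence $c-1\le k$.
\end{proof}

\section{Learning $k$-modal Distributions}

Section~\ref{ssec:main} states the lemma on which the algorithm rests. Section~\ref{ssec:alg} gives the algorithm and deduces Theorem~\ref{thm:main}, and Section~\ref{ssec:lemma} proves the lemma.

\subsection{Main Result: Random cuts leave little excess}\label{ssec:main}

Fix the target distribution $p$. For a set of cuts $S$, let $g_S(x)$ be the minimum of $p$ over the bin containing $x$. The \emph{excess} of $S$ is the mass lying above these minima:
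\[
D(S)=\sum_{x\in[n]}\big(p(x)-g_S(x)\big)\ge0.
\]
An average is at least a minimum, so $\max\{p(x)-p^S(x),0\}\le p(x)-g_S(x)$ for every $x$. Also, removing cuts can only enlarge the bin of $x$, and hence can only lower $g_S(x)$. Summing over $x$ gives
\begin{equation}\label{eq:excess}
\dtv(p,p^S)\le D(S)\le D(S')\qquad\text{whenever }S'\subseteq S.
\end{equation}

\begin{lemma}[Main]\label{lem:main}
Let $p$ be a $k$-modal distribution over $[n]$, and let $w,r$ be positive integers. Let $G$ be the set of multiples of $w$ in $[n]$, and let $R$ be the set of values of $r$ independent samples from $p$. Then
\[
\E\big[D(G\cup R)\big]\le\frac{k+1}{r}\sum_{j=1}^w\frac1j\le\frac{(k+1)\log(2w)}{r}.
\]
\end{lemma}

\subsection{Algorithm {\tt Cut-and-Count} and its analysis}\label{ssec:alg}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\smallskip
{\tt Cut-and-Count}

\smallskip
{\bf Inputs:} $n,k,\eps,\delta$; independent samples from a $k$-modal distribution $p$ over $[n]$

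\begin{enumerate}
\item Set
\[
w=\Big\lceil\frac{\eps n}{k+1}\Big\rceil,\quad
r=\Big\lceil\frac{4(k+1)\lceil\log(2w)\rceil}{\eps}\Big\rceil,\quad
b=\Big\lceil\log\frac2\delta\Big\rceil,\quad
m=\Big\lceil\frac{8br}{\eps^2}\Big\rceil .
\]
\item (Cut) Draw $br$ samples. Let $S$ consist of their values and the multiples of $w$ in $[n]$.
\item (Count) Draw $m$ fresh samples, with empirical distribution $\wh p$. Output $h=\wh p^{\,S}$, described by the endpoints of each bin and the number of fresh samples in it.
\end{enumerate}
\smallskip
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that each of $\dtv(p,p^S)$ and $\dtv(p^S,h)$ exceeds $\eps/2$ with probability at most $\delta/2$. Correctness then follows from the triangle inequality. Let $G$ be the set of multiples of $w$ in $[n]$.

Split the samples of Step~2 into $b$ independent batches of size $r$, with sets of values $R_1,\dots,R_b$. By Lemma~\ref{lem:main} we have $\E[D(G\cup R_i)]\le\eps/4$, so Markov's inequality gives $\Pr[D(G\cup R_i)>\eps/2]\le1/2$. By (\ref{eq:excess}), $\dtv(p,p^S)\le D(G\cup R_i)$ for every $i$. Hence
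\[
\Pr\big[\dtv(p,p^S)>\eps/2\big]\le2^{-b}\le\delta/2 .
\]

Now condition on $S$. Since $|G|\le(k+1)/\eps\le r/4$ and $r\ge4$, there are at most $2(br+r/4)+1\le3br$ bins. The set $A=\{x:p^S(x)>h(x)\}$ is a union of bins, and flattening preserves the mass of each bin, so $\dtv(p^S,h)=p(A)-\wh p(A)$. Applying Fact~\ref{fact:hoeffding} to each of the at most $2^{3br}$ unions of bins gives
\[
\Pr\big[\dtv(p^S,h)>\eps/2\big]\le2^{3br}e^{-m\eps^2/2}\le2^{3br}e^{-4br}\le2^{-b}\le\delta/2 .
\]

The algorithm draws $M=br+m=O(br/\eps^2)$ samples, which is the stated bound because $\lceil\log(2w)\rceil\le3\log(2+\eps n/(k+1))$. To produce its output it sorts the samples together with $G$ and makes one counting pass. These are $O(M)$ integers of $O(\log 2n)$ bits each, so this takes $\tilde O(M\log 2n)$ bit operations.
\end{proof}

\subsection{Bounding the expected excess}\label{ssec:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
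Write $S=G\cup R$. For $t\ge0$, let $N_t$ be the number of points $x$ with $g_S(x)\le t<p(x)$. Each $x$ is counted for a range of $t$ of length $p(x)-g_S(x)$, so
\[
D(S)=\int_0^\infty N_t\,dt .
\]

Fix $t$. A \emph{descent of length $j\ge1$} is a sequence $x_0,x_1,\dots,x_j$ of consecutive points of $[n]$, running either left to right or right to left, such that
\[
p(x_0),\dots,p(x_{j-1})>t\ge p(x_j).
\]
The set of descents depends on $p$ and $t$ but not on the sample. A descent is determined by its length and the $t$-crossing $\{x_{j-1},x_j\}$, since it must end at the lighter point of that crossing. By Fact~\ref{fact:cross} there are therefore at most $k+1$ descents of each length. A descent of length $j$ has total mass $\mu\ge jt$, so it avoids $R$ with probability $(1-\mu)^r\le e^{-rjt}$.

Suppose that $x$ is counted by $N_t$. Then $p(x)>t$, and the bin of $x$ contains a point of mass at most $t$. Walk from $x$ towards that point, and stop at the first point of mass at most $t$. This walk is a descent that starts at $x$ and stays in the bin of $x$. The bin has more than one point, so it contains no cut. Thus the descent avoids $R$, and since it also avoids $G$, its length is less than $w$. Different points $x$ give different descents. So $N_t$ is at most the number of descents of length at most $w$ that avoid $R$, and
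\[
\E[N_t]\le(k+1)\sum_{j=1}^we^{-rjt}.
\]
Integrating over $t$, we obtain
\[
\E[D(S)]=\int_0^\infty\E[N_t]\,dt\le(k+1)\sum_{j=1}^w\frac1{rj}.
\]
Finally, $\sum_{j=1}^w1/j\le1+\ln w\le\log(2w)$.
\end{proof}

\section{Conclusions and future work}

A $k$-modal distribution can be learned with the guarantees of \cite{DDS14} without locating its modes, because its own samples already cut the domain in the right places. Like the algorithm of \cite{DDS14}, {\tt Cut-and-Count} needs an upper bound on $k$, and its output need not be $k$-modal. It would be interesting to know whether random cuts, followed by a low-degree fit in each bin, give equally short proofs of the optimal rates for smoother classes such as log-concave distributions.

\end{document}
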